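\documentclass[12pt]{iopart}
\usepackage{iopams}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\TT{T^{(2)}}
\def\N{{\cal N}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\mat#1#2#3#4{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}

\begin{document}

\title[Unimodular eigenvalues and bounded signals]{Unimodular eigenvalues and the absence of bounded signals in the Anderson model of finite and infinite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marko\v{s}, Schweitzer and Weyrauch argued that the averaged second-moment transfer matrix of the Anderson model has only trivial eigenvalues on the unit circle. Their matrix describes a potential which is constant on each slice, and they treated the limit of infinite width numerically. We characterise the unimodular eigenvalues for independent site energies and any cross-section, and count them exactly for the strip at all but finitely many energies. We then prove an explicit lower bound on the sum of the Lyapunov exponents which is proportional to the number of channels. From it we deduce that, at infinite width, every fixed input signal grows exponentially with probability one. This holds in any dimension, at any energy and for any bounded disorder, including binary disorder.
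\end{abstract}

\maketitle

Scaling theory predicts that a random potential localises non-interacting electrons in two dimensions (2D), whereas a metallic phase survives in 3D \cite{AALR}. Proofs of the corresponding spectral statements for the box distribution have recently been announced \cite{O2,O3}. A separate question is what can be learnt from a `signal', i.e.\ from a solution of the Schr\"odinger equation with prescribed values on the first two slices of the sample. Signals are attractive because their moments obey closed linear equations \cite{P,Mol}.

Kuzovkov \etal \cite{K} analysed these equations at infinite width and reported a phase with bounded signals in 2D. Marko\v{s} \etal \cite{MSW} objected that, for any finite width $M$, the averaged transfer matrix $\TT$ has no eigenvalues of modulus one other than $\pm1$. They checked the limit $M\to\infty$ numerically. In their reply \cite{KR}, Kuzovkov \etal maintained that one must take $M=\infty$ from the start, and that the realisation of the disorder then decides which of two phases occurs. Suslov \cite{S2} later noticed that the matrix used in Ref.~\cite{MSW} belongs to a potential which is constant on each slice. He solved the second-moment equations for periodic boundary conditions \cite{S1,S2} and remarked that purely imaginary exponents occur at the band centre.

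Here we determine the unimodular eigenvalues of the correct matrix for an arbitrary cross-section. Second moments cannot exclude bounded signals in a fraction of the samples, however. We therefore go on to prove an estimate which is uniform in the width, and use it to treat individual samples of infinite width.

Let each slice have $M$ sites, coupled by any real symmetric matrix $H_0$, and put $D=E-H_0$ with $E$ real. We collect the amplitudes $\psi_{nm}$ of the $n$th slice in a vector $\Psi_n$ and write $\Phi_n=(\Psi_{n+1},\Psi_n)$. The Schr\"odinger equation becomes
\be\label{tm}
\Phi_n=T_n\Phi_{n-1},\qquad T_n=\mat{D-\epsilon_n}{-1}{1}{0},\qquad n\ge1.
\ee
The diagonal matrix $\epsilon_n$ contains the site energies $\eps_{nm}$. These are independent and identically distributed, with mean zero and variance $0<\sigma^2<\infty$. We call $\Phi_0$ the input, put $G_L=T_L\cdots T_1$, and denote the transfer matrix without disorder by $T_0$. All these matrices satisfy
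\be
T^tJT=J,\qquad J=\mat{0}{-1}{1}{0}.
\ee
The unit vectors are $e_m=(\delta_m,0)$ and $f_m=(0,\delta_m)$, and $X_{mm}$ always stands for $e_m^tXe_m$.

Since $T_n=T_0(1+\sum_m\eps_{nm}f_me_m^t)$, the matrix of second moments $\la\Phi_n\Phi_n^\dagger\ra$ is propagated by
\be\label{t2}
\TT X=\la T_nXT_n^t\ra=T_0\Big(X+\sigma^2\sum_mX_{mm}f_mf_m^t\Big)T_0^t.
\ee
We let $\TT$ act on all complex $2M\times2M$ matrices and write $\TT_0$ for its value at $\sigma=0$. In contrast to the matrix of Ref.~\cite{MSW}, it does not split into $4\times4$ blocks. We use instead the non-degenerate Hermitian form
\be
[X,Y]={\rm Tr}\,(X^\dagger JYJ^t).
\ee
This form is invariant under $\TT_0$ and satisfies $[X,f_mf_m^t]=X_{mm}^*$. In particular, it vanishes on the span of the $f_mf_m^t$. Hence Eq.~(\ref{t2}) gives
\be\label{stein}
[\TT X,\TT X]-[X,X]=2\sigma^2\sum_m|X_{mm}|^2.
\ee
We exploit this identity as in the inertia theorems of matrix theory \cite{OS}.

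Call $X$ dark if $((\TT_0)^nX)_{mm}=0$ for all $m$ and all $n\ge0$. Let $\N$ be the space of dark matrices, $\N^\perp$ its orthogonal space with respect to $[\,\cdot\,,\cdot\,]$, and $\N_0=\N\cap\N^\perp$. These spaces are independent of $\sigma$ and invariant under $\TT_0$. The difference $\TT-\TT_0$ vanishes on $\N$, and its range lies in $\N^\perp$ because $f_mf_m^t\in\N^\perp$. Thus $\TT$ acts like $\TT_0$ both on $\N_0$ and on the quotient of the whole space by $\N^\perp$. The remaining eigenvalues are those on
\be
{\cal Q}=\N^\perp/\N_0.
\ee
On ${\cal Q}$ the form is non-degenerate, with some signature $(n_+,n_-)$.

Suppose that $X\in\N^\perp$ and $\TT X-\lambda X\in\N_0$ with $|\lambda|=1$. The left-hand side of Eq.~(\ref{stein}) then vanishes, so that all $X_{mm}$ are zero and $\TT X=\TT_0X$. It follows that $(\TT_0)^nX\in\lambda^nX+\N$ for all $n$. Hence $X$ is dark and represents zero in ${\cal Q}$. Therefore $\TT$ has no unimodular eigenvalue on ${\cal Q}$. The same reasoning shows that any matrix with $\TT X=\lambda X$, $|\lambda|=1$, is dark.

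The space ${\cal Q}$ is thus the sum of the spectral subspaces for $|\lambda|<1$ and $|\lambda|>1$. By Eq.~(\ref{stein}), $[X,X]$ does not decrease along an orbit. On the first subspace forward orbits tend to zero, so the form is non-positive there and the dimension is at most $n_-$. On the second subspace backward orbits tend to zero, so the form is non-negative and the dimension is at most $n_+$. The dimensions add up to $n_++n_-$, and hence both bounds are attained. This proves our first result.

\smallskip\noindent
(I) {\it For any $H_0$, any $E$ and any $\sigma>0$, the eigenvectors of $\TT$ with $|\lambda|=1$ are exactly those eigenvectors of $\TT_0$ with $|\lambda|=1$ for which all $X_{mm}$ vanish. On ${\cal Q}$ there are $n_+$ eigenvalues outside the unit circle, $n_-$ inside and none on it. All other eigenvalues are independent of $\sigma$. In particular, no eigenvalue reaches or leaves the unit circle when $\sigma>0$ is varied.}
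\smallskip

These numbers can be evaluated for the 2D strip with Dirichlet boundary conditions. There $D$ has the eigenvalues and eigenvectors
\be
\fl\kappa_i=E-2\cos k_i,\qquad \phi_i(m)=\sqrt{\frac{2}{M+1}}\,\sin k_im,\qquad k_i=\frac{\pi i}{M+1},
\ee
with $i=1,\ldots,M$. If $z_i+z_i^{-1}=\kappa_i$, then $w_i^\pm=(z_i^{\pm1}\phi_i,\phi_i)$ is an eigenvector of $T_0$ with eigenvalue $z_i^{\pm1}$. We call $E$ generic if $|E|\ne2\sin k_i$ for all $i$ and if no relation $\prod_iz_i^{l_i}=1$ holds with integers $l_i$, $0<\sum_i|l_i|\le4$.

Only finitely many energies are not generic. Indeed, the product of $\prod_iz_i^{\pm l_i}-1$ over all choices of signs is invariant under each inversion $z_i\to z_i^{-1}$, and so is a polynomial in $E$. If it were the zero polynomial, one relation would hold identically in $E$. Take $j$ with $l_j\ne0$ and continue this relation around the branch point $E=2+2\cos k_j$. This inverts $z_j$ and no other $z_i$, and leads to the false identity $z_j^{2l_j}\equiv1$.

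Let $E$ be generic. Symmetric and antisymmetric matrices form two invariant subspaces, orthogonal with respect to $[\,\cdot\,,\cdot\,]$. Every antisymmetric matrix is dark. This subspace contributes the eigenvalue $1$ with multiplicity $M$, and the four eigenvalues $z_i^{\pm1}z_j^{\pm1}$ for each pair $i<j$. The latter are unimodular precisely when both channels are open, i.e.\ $|\kappa_i|,|\kappa_j|<2$.

In the symmetric subspace, the symmetrised products of the $w_i^\pm$ form an eigenbasis of $\TT_0$. Eigenvalues different from $1$ are simple there, and their eigenvectors are not dark because $\phi_i(1)\ne0$. All symmetric dark matrices therefore lie in the eigenspace for $\lambda=1$, which is spanned by
\be
X_i=\mat{1}{\kappa_i/2}{\kappa_i/2}{1}\otimes\phi_i\phi_i^t,\qquad
(X_i)_{mm}=\frac{1-\cos2k_im}{M+1}.
\ee
These functions of $m$ coincide for $i$ and $i'=M+1-i$. For $i\le(M+1)/2$ they are linearly independent, as one sees by including the point $m=0$ and taking the discrete Fourier transform. Hence the differences $X_i-X_{i'}$ with $i\le M/2$ form a basis of the symmetric dark matrices. From $[X_i,X_j]=(2-\kappa_i^2/2)\delta_{ij}$ we find that this basis is orthogonal, with
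\be
[X_i-X_{i'},X_i-X_{i'}]=4\sin^2k_i-E^2\ne0.
\ee
Thus $\N_0=0$, and the whole space is $\N\oplus\N^\perp$.

The signature of the form is that of the self-adjoint involution $X\to JXJ^t$. A symmetric matrix is fixed by this involution if its diagonal blocks are equal and its off-diagonal blocks are antisymmetric, which leaves $M^2$ parameters. The symmetric subspace therefore has signature $(M^2,M^2+M)$. Let $p$ be the number of $i\le M/2$ with $2\sin k_i>|E|$. Removing the dark matrices, we obtain
\be\label{inertia}
n_+=M^2-p,\qquad n_-=M^2+M-\lfloor M/2\rfloor+p.
\ee
If $M_o$ channels are open, the total number of unimodular eigenvalues is
\be\label{count}
M+\lfloor M/2\rfloor+2M_o(M_o-1)
\ee
for every $\sigma>0$. The first two terms count the eigenvalue $1$, and the last term counts eigenvalues different from $\pm1$.

The statement of Ref.~\cite{MSW} is thus not literally true for site disorder. At generic energies it does hold for the signal $\la|\psi_{nm}|^2\ra$, to which dark matrices do not contribute. Some energies must be excluded from Eq.~(\ref{count}). At $E=0$, for instance, we may take $z_{i'}=-z_i$ for $i\le M/2$. Then $w_i^+(w_i^+)^t-w_{i'}^+(w_{i'}^+)^t$ is a symmetric dark eigenvector with the unimodular eigenvalue $z_i^2\ne1$.

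In order to control wide systems we need a quantitative estimate. For a real matrix $g$ with $\det g=1$, define $(K_gF)(\Phi)=F(g\Phi)$. The action of $\la K_{T_n}\ra$ on polynomials generates the equations for all moments. We let the same operator act on the real Hilbert space $L^2(\mathbb{R}^{2M})$, where every $K_g$ is orthogonal. The use of this representation for Lyapunov exponents goes back to Furstenberg \cite{F} (see also Ref.~\cite{G}). Shubin, Vakilian and Wolff \cite{SVW} derived $L^2$ contraction estimates for Anderson--Bernoulli models from an uncertainty principle. What follows is an elementary variant of their idea, with explicit dependence on $M$ and on the disorder.

Introduce the shears
\be
U(a)=\mat{1}{a}{0}{1},\qquad V(a)=\mat{1}{0}{a}{1}=J^{-1}U(-a)J,
\ee
where $a$ is a number or an $M\times M$ matrix. We have $T_n=U(D)U(-\epsilon_n)J$, and all the $U$ commute. Hence
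\be\label{two}
T_2T_1=U(D)\,\big\{U(-\epsilon_2)JU(-\epsilon_1)\big\}\,U(D)J.
\ee
The energy and the transversal hopping occur only in the outer factors. These are not random and do not affect the norm of the averaged operator. The factor in braces is a direct sum of $M$ independent $2\times2$ matrices, so its averaged operator is an $M$-fold tensor power. With the operators $A=\la K_{U(-\eps)}\ra$ and $B=K_JAK_J^{-1}$ on $L^2(\mathbb{R}^2)$, this gives
\be\label{tensor}
\|\la K_{T_2T_1}\ra\|=\|AK_JA\|^M=\|AB\|^M.
\ee

Let $a=\eps-\eps'$ be the difference of two independent site energies. Then $A^*A=\la K_{U(a)}\ra$ and $BB^*=\la K_{V(a)}\ra$. For unit vectors $F$ and $F'$,
\be\label{amgm}
4(F,ABF')\le\|A^*F+BF'\|^2\le2\|A^*A+BB^*\|,
\ee
because the map $(F,F')\to A^*F+BF'$ has the squared norm $\|A^*A+BB^*\|$. To bound this norm, fix $a\ne0$ and a unit vector $F$, and put $\alpha=(F,K_{U(a)}F)$ and $\beta=(F,K_{V(a)}F)$. Let $\mu$ be the probability measure with density $F(x,y)^2$. For any measurable set $S$,
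\be
|\mu(S)-\mu(U(a)S)|\le\frac12\int|F^2-(K_{U(a)}F)^2|\le\sqrt{1-\alpha^2},
\ee
where we applied the Schwarz inequality to $F-K_{U(a)}F$ and $F+K_{U(a)}F$.

The shear $U(a)$ shifts $x/y$ by $a$. Taking $S=\{x/y>c\}$, we see that $x/y$ falls into any interval of length $|a|$ with probability at most $\sqrt{1-\alpha^2}$. Hence $\mu(|x|<|y|)\le\ell\sqrt{1-\alpha^2}$, where $\ell=\lceil2/|a|\rceil$. In the same way $\mu(|y|<|x|)\le\ell\sqrt{1-\beta^2}$. The two probabilities add up to one, so that
\be
1\le2\ell^2(2-\alpha^2-\beta^2)\le4\ell^2(2-\alpha-\beta).
\ee
We solve for $\alpha+\beta$, use $\ell\le(2+|a|)/|a|$, and average over $a$. The result is $\|A^*A+BB^*\|\le2-s/4$, and Eq.~(\ref{amgm}) yields
\be\label{s}
\|AB\|\le1-\frac{s}{8},\qquad
s=\left\la\frac{(\eps-\eps')^2}{(2+|\eps-\eps'|)^2}\right\ra>0.
\ee

Denote the singular values of $G_L$ by $\exp(\pm x_i)$ with $x_1\ge\ldots\ge x_M\ge0$. The Lyapunov exponents are $\gamma_i=\lim_{L\to\infty}\la x_i\ra/L$. For the normalised Gaussian $\Omega=\pi^{-M/2}\exp(-|\Phi|^2/2)$, where $|\cdot|$ is the Euclidean norm, one has
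\be
(\Omega,K_{G_L}\Omega)=\det\left(\frac{1+G_L^tG_L}{2}\right)^{-1/2}=\prod_{i=1}^M\frac{1}{\cosh x_i}.
\ee
We average this equation and apply Eqs.~(\ref{tensor}) and (\ref{s}) to the $\lfloor L/2\rfloor$ independent pairs of slices. Together with Jensen's inequality and $\ln\cosh x\le x$, this gives our second result.

\smallskip\noindent
(II) {\it For any $M$, $L$, $H_0$ and $E$,
\be\label{ext}
\fl\left\la\prod_{i=1}^M\frac{1}{\cosh x_i}\right\ra\le\left(1-\frac s8\right)^{M\lfloor L/2\rfloor},
\qquad \sum_{i=1}^M\la x_i\ra\ge\frac{s}{8}M\lfloor L/2\rfloor.
\ee
In particular, $\gamma_1+\ldots+\gamma_M\ge sM/16$.}
\smallskip

For comparison, Binder, Goldstein and Voda \cite{BGV} obtained for this sum on a strip a lower bound of order $M^{-\zeta}$ for any $\zeta>0$. They assumed a bounded probability density with sufficiently large tails. The bound (II) needs no density and has the optimal order in $M$. For weak disorder with a distribution of fixed shape it reads $s/16\simeq\sigma^2/32$ per channel. Decoupled chains have $\gamma\simeq\sigma^2/(8-2E^2)$ for $0<|E|<2$ \cite{T}. In this limit, therefore, a bound valid for all $H_0$ and $E$ can be larger by at most a factor of four.

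We now turn to the setting of Refs.~\cite{K,KR}. The cross-section is the infinite lattice $\mathbb{Z}^{d-1}$, $d\ge2$, and
\be\label{sche}
\psi_{n+1,m}=(E-\eps_{nm})\psi_{nm}-\psi_{n-1,m}-\sum_{|m'-m|=1}\psi_{nm'}.
\ee
From here on we assume that $|\eps_{nm}|\le W$. The input is bounded, non-zero and independent of the disorder. We may take it to be real, since real and imaginary parts evolve separately. Let $\|\Phi\|$ be the supremum of the moduli of the components. Both $T_n$ and $T_n^{-1}$ then have norm at most ${\rm e}^b=|E|+W+2d-1$.

Consider the mean growth of the least favourable input,
\be
a_n=\inf_{\|\Phi_0\|=1}\la\ln\|\Phi_n\|\ra.
\ee
We have $|a_n|\le bn$, and $a_{n+k}\ge a_n+a_k$ because the slices are independent. Hence $\gamma_\infty=\lim a_n/n$ exists. Given $\gamma<\gamma_\infty$, fix $n$ with $a_n>\gamma n$. The increments of $\ln\|\Phi\|$ over successive blocks of $n$ slices are bounded, and their conditional means, given the earlier blocks, are at least $a_n$. By Azuma's inequality \cite{A}, the average of bounded martingale differences deviates from zero by a fixed amount with exponentially small probability. Therefore
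\be\label{azuma}
{\rm Prob}\,(\|\Phi_L\|\le{\rm e}^{\gamma L})\le C{\rm e}^{-cL}
\ee
with constants $C,c>0$ which do not depend on $L$.

Eq.~(\ref{azuma}) remains true for the weighted vector ${\rm e}^{-\eta|m|}\Phi_L$ if $\eta>0$ is small enough. Indeed, this vector is propagated by matrices which differ from $T_n$ by $O(\eta)$ in norm. Since $\|G_n\Phi\|\ge{\rm e}^{-bn}\|\Phi\|$, the conditional means at fixed $n$ are still at least $a_n-O(\eta)>\gamma n$. The choice of $\eta$ does not depend on the input.

It remains to show that $\gamma_\infty\ge s/16$. This does not follow from (II) alone, because a particular input might avoid all growing directions. We exclude this by comparing an arbitrary input with a point source. The tool is the Kolmogorov--Rogozin inequality \cite{R} in the following form. There is a constant $C_0$, depending only on the distribution of the site energies, such that
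\be\label{kr}
{\rm Prob}\,\Big(\Big|w+\sum_{i=1}^jc_i\eps_i\Big|\le\rho\Big)\le\frac{C_0}{\sqrt j}
\ee
for independent site energies $\eps_i$ and all real $w$ and $c_i$ with $|c_i|\ge\rho>0$.

We first show that every signal spreads: for any $N$ there is a $k\ge1$ such that $\Psi_k$ has at least $N$ non-zero components with probability greater than $1-1/N$. If the input has infinite support, then so has $\Psi_1$ or $\Psi_2$, and we are done. Otherwise let $r_n^\pm$ be the largest value of $\pm m_1$ on the support of $\Psi_n$. Here $m_1$ is the first coordinate of $m$, and $r_n^\pm=-\infty$ if $\Psi_n=0$. The numbers $r_n^+$ and $r_n^-$ can both decrease strictly only for a number of steps which is limited by the width of the input. We thus reach, after a bounded number of steps, a first $n\ge1$ with $r_n^+\ge r_{n-1}^+$ or $r_n^-\ge r_{n-1}^-$. At this step $\Psi_n\ne0$, since two consecutive slices cannot both vanish.

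Condition on the energies of the earlier slices and relabel the lattice, reflecting it if necessary. We may then assume that $r_0^+\le r_1^+=1$ and $\psi_{1,\hat e}\ne0$, where $\hat e=(1,0,\ldots,0)$. Call $n-m_1$ the level of the site $(n,m)$. By Eq.~(\ref{sche}), amplitudes on levels up to $\nu$ depend only on energies on levels below $\nu$. On the diagonals $\chi_\nu(n)=\psi_{n,(n-\nu)\hat e}$ we have $\chi_0(n)=\pm\psi_{1,\hat e}\ne0$ and
\be
\chi_{\nu+1}(n+1)=-\chi_{\nu+1}(n)-\eps_{n,(n-\nu)\hat e}\,\chi_\nu(n)+\ldots,
\ee
where the dots denote a non-random linear combination of amplitudes on levels $\nu$ and $\nu-1$.

Suppose that ${\rm Prob}\,(\chi_\nu(n)\ne0)\to1$ as $n\to\infty$. Then almost surely infinitely many $\chi_\nu(n)$ are non-zero. If the energies on levels below $\nu$ are fixed, $\chi_{\nu+1}(k)$ equals a constant plus $\sum_{n<k}\pm\chi_\nu(n)\eps_{n,(n-\nu)\hat e}$. Eq.~(\ref{kr}) and dominated convergence give ${\rm Prob}\,(\chi_{\nu+1}(k)\ne0)\to1$. By induction this holds on each of the first $N$ diagonals, which proves the spreading property.

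The property is uniform in the input. After a translation, any input of norm one belongs to the set defined by $\|\Phi_0\|\le1$ and $\max(|\psi_{00}|,|\psi_{10}|)\ge1/2$. This set is compact with respect to pointwise convergence. For each of its elements there are $k$, $\delta>0$ and a finite window such that, with probability at least $1-1/N$, the window contains $N$ sites with $|\psi_{km}|\ge2\delta$. The amplitudes in the window depend linearly on finitely many components of the input, with bounded coefficients. So the same statement, with $\delta$ in place of $2\delta$, holds in a neighbourhood of that element. A finite cover now provides $k_*$ and $0<\delta\le1$, independent of the input, with the following property. For each input of norm one there is a $k\le k_*$ for which the event
\be
{\cal E}=\{|\psi_{km}|\ge\delta\ \mbox{for at least $N$ sites $m$}\}
\ee
has probability at least $1-1/N$.

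We can now compare $a_n$ with the mean growth of a point source, $y_n=\la\ln\|G_ne_0\|\ra$. Take $N=j^2$ and $n>k_*$. On ${\cal E}$, let $I$ consist of the first $N$ sites with $|\psi_{km}|\ge\delta$ in a fixed ordering of the lattice. Both ${\cal E}$ and $I$ depend only on the energies of the slices before $k$. Eq.~(\ref{tm}) gives
\be\label{affine}
\Phi_n=\Phi'-\sum_{m\in I}\eps_{km}\psi_{km}u_m,\qquad u_m=T_n\cdots T_{k+1}e_m,
\ee
where $\Phi'$ does not contain the $\eps_{km}$ with $m\in I$. The vectors $u_m$ depend only on the slices after $k$, and $\la\ln\|u_m\|\ra=y_{n-k}$. Let $u^{(1)},\ldots,u^{(j)}$ be the $j$ longest of the $u_m$, $m\in I$, and let $r$ be the smallest of their norms. Since $|\ln\|u_m\||\le bn$,
\be\label{r}
\ln r\ge\frac1N\sum_{m\in I}\ln\|u_m\|-\frac{2bn}{j}.
\ee

There is a linear functional $\varphi$ of norm at most one with $|\varphi(u^{(i)})|\ge r/(2j^2)$ for all $i\le j$. To see this, let $\varphi_i$ be a coordinate at which the finitely supported vector $u^{(i)}$ attains its norm. Put $\varphi=j^{-1}\sum_i\xi_i\varphi_i$, with $\xi_i$ independent and uniform in $[-1,1]$. The $i$th condition fails only if $\xi_i$ lies in an interval of length at most $1/j$. All $j$ conditions therefore hold with probability at least $1/2$.

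Fix all energies except the $j$ which multiply the $u^{(i)}$ in Eq.~(\ref{affine}), and apply Eq.~(\ref{kr}) to $\varphi(\Phi_n)$. We find that $\|\Phi_n\|\ge\delta r/(2j^2)$ with conditional probability at least $1-C_0/\sqrt j$. In the remaining cases we use $\ln\|\Phi_n\|\ge-bn\ge\ln r-2bn$. Outside ${\cal E}$ we use $\ln\|\Phi_n\|\ge y_{n-k}-2bn$. Averaging with the help of Eq.~(\ref{r}) and of $y_{n-k}\ge y_n-bk_*$, we arrive at
\be
a_n\ge y_n-bk_*-\ln\frac{2j^2}{\delta}-2bn\left(\frac{C_0}{\sqrt j}+\frac1j+\frac1{j^2}\right).
\ee
We divide by $n$ and let first $n$ and then $j$ tend to infinity. Since $a_n\le y_n$, it follows that $y_n/n\to\gamma_\infty$.

The variables $n^{-1}\ln\|G_ne_0\|-\gamma_\infty$ are uniformly bounded, and we have just shown that their means tend to zero. By Eq.~(\ref{azuma}), the means of their negative parts tend to zero as well. Consequently,
\be\label{l1}
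\big\la\,\big|\ln\|G_ne_0\|-\gamma_\infty n\big|\,\big\ra=o(n).
\ee

This allows us to return to a finite system. Take a periodic cross-section with $M=(2n+3)^{d-1}$ sites. During $n$ steps a point source evolves exactly as on the infinite lattice. The Euclidean and supremum norms differ by at most a power of $n$, and $T_1f_m=-e_m$. Hence Eq.~(\ref{l1}) holds for the Euclidean length of each of the $2M$ columns $g_h$ of $G_n$, with a common error term. For $\tau=\exp(\gamma_\infty n)$, Hadamard's inequality gives
\be
\tau^{2M}\exp\Big(2\sum_{i=1}^Mx_i\Big)\le\det(\tau^2+G_n^tG_n)\le\prod_{h=1}^{2M}(\tau^2+|g_h|^2).
\ee
The mean logarithm of each factor on the right is $2\gamma_\infty n+o(n)$. Therefore $M^{-1}\sum_i\la x_i\ra\le\gamma_\infty n+o(n)$, and Eq.~(\ref{ext}) implies $\gamma_\infty\ge s/16$.

We insert this into the weighted version of Eq.~(\ref{azuma}). Sites with $|m|>bL/\eta$ contribute at most $\|\Phi_0\|$ to the weighted norm and may be omitted for large $L$. With $R=b/\eta$ and the Borel--Cantelli lemma we obtain our third result.

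\smallskip\noindent
(III) {\it Let $d\ge2$, let $E$ be real, and let the site energies be independent, identically distributed, bounded and not constant. For every $0<\gamma<s/16$ there is an $R$ such that, for each fixed bounded input $\Phi_0\ne0$, the solution of Eq.~(\ref{sche}) satisfies
\be\label{main}
\max_{|m|\le RL}\ \max(|\psi_{Lm}|,|\psi_{L+1,m}|)\ge{\rm e}^{\gamma L},
\ee
except with a probability which is exponentially small in $L$. With probability one, Eq.~(\ref{main}) holds for all sufficiently large $L$.}
\smallskip

For any $q>0$ it follows that the sum of $\la|\psi_{Lm}|^q+|\psi_{L+1,m}|^q\ra$ over $|m|\le RL$ is at least ${\rm e}^{q\gamma L}/2$ for large $L$. If one also averages over a translation invariant ensemble of non-zero inputs, as in Ref.~\cite{K}, all terms of the sum are equal. Their number grows only as a power of $L$, so that
\be\label{mom}
\liminf_{L\to\infty}\frac{1}{qL}\ln\la|\psi_{Lm}|^q+|\psi_{L+1,m}|^q\ra\ge\frac{s}{16}.
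\ee

In conclusion, the second-moment transfer matrix of the Anderson model does have non-trivial eigenvalues on the unit circle. Their eigenvectors are modes of the ordered system which the disorder does not act on, and none of them appears or disappears at a finite disorder strength. The Lyapunov exponents are on average at least $s/16$, whatever the cross-section. At infinite width and for bounded disorder, any given signal grows at least at this rate in almost every sample. The coexistence of samples with bounded and with growing signals, proposed in Refs.~\cite{K,KR}, is thereby excluded.

Finally, we consider what this means for the detection of a metallic phase. Marko\v{s} \etal \cite{MSW} expected that no even moment of the signal could serve this purpose. Eq.~(\ref{mom}) confirms their expectation in the sense that the generalised Lyapunov exponent of any order $q>0$ never vanishes. This includes weakly disordered 3D systems, which should be metallic. By (III), taking the logarithm of a fixed signal does not help either. The localisation length of a bar is instead governed by the smallest exponent $\gamma_M$ \cite{PS}. Our estimates give no lower bound on $\gamma_M$, and they do not prove localisation in 2D.

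\end{document}
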